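\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\sloppy

\title[The tangent space of the Alexeev--Brion moduli scheme]
{The tangent space of the Alexeev--Brion moduli scheme via multiplication laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group and let $\Gamma$ be a finitely generated saturated monoid of its dominant weights. Avdeev and Cupit-Foutou determined, as a module over the adjoint torus, the tangent space of the Alexeev--Brion moduli scheme $\mathrm M_\Gamma$ at its fixed point~$X_0$. We give a short new proof of their theorem. Evaluating a first-order deformation of the multiplication in $\Bbbk[X_0]$ at a single smooth point of~$X_0$, we reduce the problem to two linear conditions on a family of weight vectors, which we then solve with the help of the Serre relations. The proof needs no normal sheaves, no earlier results in rank one, and no tables of structure constants. It also shows that the tangent space remains multiplicity-free when $\Gamma$ is not saturated.
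\end{abstract}

\maketitle

\section*{Introduction}

Throughout, the ground field $\Bbbk$ is algebraically closed and has characteristic zero.

Let $G$ be a connected reductive group and let $\Gamma$ be a finitely generated monoid of dominant weights. An irreducible affine $G$-variety is \textit{multiplicity-free with weight monoid}~$\Gamma$ if its coordinate ring is the direct sum of the simple $G$-modules with highest weights in~$\Gamma$, each taken once. The normal ones among these are the affine spherical varieties, and they correspond to \textit{saturated} monoids, that is, to those with $\Gamma = \ZZ\Gamma \cap \QQ^+\Gamma$. Alexeev and Brion~\cite{AB} showed that the possible multiplication laws on such a coordinate ring form an affine scheme $\mathrm M_\Gamma$ of finite type. The adjoint torus $T_\ad$ acts on~$\mathrm M_\Gamma$ and fixes the point~$X_0$ given by the Cartan product.

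The $T_\ad$-module $T_{X_0}\mathrm M_\Gamma$ was computed by Jansou~\cite{Jan} for monoids with one generator, by Bravi and Cupit-Foutou~\cite{BCF} for free monoids containing all dominant weights of~$\ZZ\Gamma$, and by Bravi and Van Steirteghem~\cite{BvS} for all free monoids. Avdeev and Cupit-Foutou settled the case of an arbitrary saturated monoid in \cite[Theorem~3.1]{ACF}: the module is multiplicity-free, and its weights are characterized by eight combinatorial conditions. From this they deduced that the root monoid of an affine spherical variety is free, and they obtained new proofs of Losev's uniqueness theorems.

The proof in~\cite{ACF}, which is the only one known to us in this generality, has three laborious parts. First, $X_0$ is embedded in a $G$-module, tangent vectors are represented by invariant sections of the normal sheaf, and one has to decide which sections over the open orbit extend across the orbits of codimension one. Second, the weights that are not roots are found by a reduction to Jansou's computation, which goes through a list of more than thirty cases. Third, for the weights that are not simple roots, tangent vectors are produced by twelve explicit formulas, most of which depend on tabulated signs of structure constants. (For free monoids, \cite{BvS} obtains existence from the classification of wonderful varieties of rank one instead.)

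In this paper we prove the whole of that theorem, restated below as Theorem~\ref{thm_main}, without any of these three parts. There are two main points.

The first is to regard a tangent vector as a deformation $ab + \epsilon\, m(a,b)$ of the product in $\Bbbk[X_0]$ and to evaluate $m$ at one point of the open orbit. No information is lost because the orbit is dense, and the resulting scalar cocycle is a coboundary because the point is smooth. This describes the tangent space by two linear conditions (Proposition~\ref{prop_reduction}). The second condition merely says that weights outside~$\Gamma$ do not occur in products, and it takes the place of the entire extension problem.

The second point is that the required vectors need not be written down. A weight vector with prescribed images under the simple raising operators exists as soon as the images are compatible with the Serre relations, apart from one evident exception (Lemma~\ref{lemma_integration}). In our situation compatibility holds for degree reasons, with the exception of one commutator. The list of weights itself is read off from the dominant roots of the irreducible root systems. Some inspection of root systems thus remains, as one would expect of a theorem whose statement contains a table.

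Several ingredients come from earlier work. The description of deformations by cochains that are additive on part of the monoid has a toric prototype, due to Sletsj{\o}e and developed in~\cite{AS}. Writing a weight as the sum of a simple root and a positive root goes back to~\cite{Jan}, and the use of commuting operators in~(\ref{eqn_commute}) and Lemma~\ref{lemma_nonroot}(b) goes back to \cite[\S\,3.1]{BCF}. The normalization along a facet (Corollary~\ref{crl_facet}) is the key idea of \cite[\S\,3.6]{ACF}; only its short proof is new. Its use in \S\S\,\ref{sss_nonsimple}--\ref{sss_root} follows \cite[\S\,3.7]{ACF}, where the multiplicity count is credited to~\cite{BvS}, and versions of Lemma~\ref{lemma_nonroot}(a) appear in both of those papers. Lemma~\ref{lemma_integration} is an elementary form of the degree one case of Kostant's theorem~\cite{Ko}. Cohomology of the isotropy group or its Lie algebra was brought into this subject in \cite[Proposition~1.15]{AB} and~\cite{Cu}.

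The paper is arranged in four sections. Notation is collected in \S\,\ref{sect_notation} and standard material in \S\,\ref{sect_basic}. The theorem is stated and proved in \S\,\ref{sect_tangent}. In \S\,\ref{sect_application} we record what the argument gives for monoids that are not saturated.

\section{Notation and conventions}
\label{sect_notation}

We keep the notation of~\cite{ACF} where possible. Lie algebras are denoted by Gothic letters.

$\ZZ^+$ and $\QQ^+$ are the sets of non-negative integers and rationals;

$B = TU$ is a Borel subgroup of~$G$, with maximal torus $T$ and unipotent radical~$U$;

$\Delta \supset \Delta^+ \supset \Pi$ are the sets of roots, positive roots, and simple roots;

$T_\ad$ is the quotient of $T$ by the center of~$G$, with character lattice $\ZZ\Pi$;

$\gamma^\vee$ and $s_\gamma$ are the coroot and the reflection attached to $\gamma \in \Delta$;

$e_\gamma, h_\gamma, f_\gamma$ is an $\mathfrak{sl}_2$-triple in $\mathfrak g$ attached to $\gamma \in \Delta^+$;

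$\Omega^\perp$ is the set of simple roots orthogonal to a weight, or a set of weights,~$\Omega$;

$\Supp\sigma$ is the set of simple roots occurring in $\sigma \in \ZZ\Pi$;

$\Delta_\sigma$ is the root subsystem with basis $\Supp\sigma$.

Let $z \mapsto z^t$ be the anti-automorphism of $\mathfrak g$ that is the identity on $\mathfrak t$ and exchanges $e_\alpha$ with $f_\alpha$ for all $\alpha \in \Pi$. \emph{We always let $\mathfrak g$ act on the dual of a module by $(zw)(a) = w(z^t a)$.} With this convention, the dual of a simple finite-dimensional module is simple with the same highest weight.

Simple roots $\alpha_i$, fundamental weights $\varpi_i$, and coordinates $\varepsilon_i$ of an irreducible root system are numbered as in~\cite{Bo}. We use the following facts from \cite[Ch.~VI, \S\,1 and the plates]{Bo}.
\begin{enumerate}[label=\textup{(R\arabic*)},ref=\textup{R\arabic*}]
\item \label{R1}
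Let $\beta, \gamma \in \Delta$. If $\beta + \gamma \notin \Delta \cup \{0\}$ then $\langle \beta^\vee, \gamma \rangle \ge 0$. If $\beta - \gamma \notin \Delta \cup \{0\}$ then $\langle \beta^\vee, \gamma \rangle \le 0$.

\item \label{R2}
If $\beta, \gamma \in \Delta$ satisfy $\langle \beta^\vee, \gamma \rangle \ge 2$ and $\langle \gamma^\vee, \beta \rangle \ge 2$, then $\beta = \gamma$.

\item \label{R3}
The dominant roots of an irreducible root system of rank $r \ge 2$ are the highest root and, when there are two root lengths, one short root:
\end{enumerate}
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
& $\mathsf A_r$ & $\mathsf B_2$ & $\mathsf B_{r \ge 3}$ & $\mathsf C_{r \ge 3}$ & $\mathsf D_{r \ge 4}$ & $\mathsf E_6$ & $\mathsf E_7$ & $\mathsf E_8$ & $\mathsf F_4$ & $\mathsf G_2$ \\
\hline
highest & $\varpi_1 + \varpi_r$ & $2\varpi_2$ & $\varpi_2$ & $2\varpi_1$ & $\varpi_2$ & $\varpi_2$ & $\varpi_1$ & $\varpi_8$ & $\varpi_1$ & $\varpi_2$ \\
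\hline
short & & $\varpi_1$ & $\varpi_1$ & $\varpi_2$ & & & & & $\varpi_4$ & $\varpi_1$ \\
\hline
\end{tabular}
\end{center}

\section{Basic material}
\label{sect_basic}

In this section $\Gamma$ is any finitely generated monoid of dominant weights.

\subsection{The scheme $\mathrm M_\Gamma$}

For $\lambda \in \Gamma$, let $A_\lambda$ be a simple $G$-module with a highest weight vector $u_\lambda$ of weight~$\lambda$. Put $A_\lambda = 0$ for $\lambda \notin \Gamma$. The module $A = \bigoplus_{\lambda \in \Gamma} A_\lambda$ carries the Cartan product, which is the $G$-equivariant multiplication with $A_\lambda A_\mu = A_{\lambda + \mu}$ and $u_\lambda u_\mu = u_{\lambda + \mu}$ for $\lambda, \mu \in \Gamma$. It makes $A$ a finitely generated subalgebra of $\Bbbk[G/U]$, so $X_0 = \Spec A$ is an irreducible variety; see~\cite{VP}.

\begin{theorem}[{\cite[Theorems~1.12 and~2.7, Propositions~2.10 and~2.11]{AB}}]
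\label{thm_AB}
There is an affine scheme $\mathrm M_\Gamma$ of finite type whose points over a $\Bbbk$-algebra $R$ are the $G$-equivariant, commutative, and associative $R$-algebra structures on $R \otimes A$ satisfying $u_\lambda u_\mu = u_{\lambda + \mu}$. The torus $T_\ad$ acts on $\mathrm M_\Gamma$, multiplying the component $A_\lambda \otimes A_\mu \to R \otimes A_\nu$ of such a structure by the character $\nu - \lambda - \mu$.
\end{theorem}

The sign convention is that of \cite[\S\,2.7]{ACF}. The Cartan product is a $T_\ad$-fixed point of $\mathrm M_\Gamma$, which is also denoted by~$X_0$.

Take $R = \Bbbk[\epsilon]/(\epsilon^2)$. A tangent vector at $X_0$ is then a product $ab + \epsilon\, m(a,b)$, where $m \colon A \otimes A \to A$ is $G$-equivariant, vanishes on all $u_\lambda \otimes u_\mu$, and satisfies
\begin{equation} \label{eqn_m}
m(a,b) = m(b,a), \qquad m(ab,c) + m(a,b)c = m(a,bc) + a\,m(b,c).
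\end{equation}
Let $\mathcal T_\sigma \subset T_{X_0}\mathrm M_\Gamma$ be the subspace of $T_\ad$-weight $-\sigma$. It is singled out by the condition
\begin{equation} \label{eqn_degree}
m(A_\lambda \otimes A_\mu) \subset A_{\lambda + \mu - \sigma} \quad \text{for all } \lambda, \mu \in \Gamma.
\end{equation}
Hence $\mathcal T_\sigma = 0$ unless $\sigma \in \ZZ\Gamma \cap \ZZ^+\Pi$. Also $\mathcal T_0 = 0$, since an equivariant map $A_\lambda \otimes A_\mu \to A_{\lambda + \mu}$ is determined by its value on $u_\lambda \otimes u_\mu$. Accordingly, \emph{in all that follows, except for \S\,\textup{\ref{subsec_statement}}, the letter $\sigma$ denotes a nonzero element of $\ZZ\Gamma \cap \ZZ^+\Pi$.} For such~$\sigma$, the vanishing of $m$ on $u_\lambda \otimes u_\mu$ follows from~(\ref{eqn_degree}).

\subsection{The dual cone of $\Gamma$}

Put $\mathcal L = \Hom_\ZZ(\ZZ\Gamma, \ZZ)$ and let $\mathcal K \subset \mathcal L \otimes \QQ$ be the cone of linear functions that are non-negative on~$\Gamma$. This cone is strictly convex. Let $\mathcal K^1$ be the set of primitive elements of $\mathcal L$ on its extremal rays, and put
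\[
\mathcal K^1(\sigma) = \{ \varrho \in \mathcal K^1 \mid \langle \varrho, \sigma \rangle > 0 \}.
\]
For $\gamma \in \Delta^+$, the restriction of $\gamma^\vee$ to $\ZZ\Gamma$ is denoted by $\iota(\gamma^\vee)$; it lies in $\mathcal K \cap \mathcal L$. For $\varrho \in \mathcal K^1$, the facet $\Gamma_\varrho = \Gamma \cap \Ker\varrho$ is a finitely generated monoid spanning the hyperplane $\Ker\varrho$. If $\Gamma$ is saturated then
\begin{equation} \label{eqn_saturated}
\Gamma = \{ \lambda \in \ZZ\Gamma \mid \langle \varrho, \lambda \rangle \ge 0 \text{ for all } \varrho \in \mathcal K^1 \}.
\end{equation}

\begin{lemma} \label{lemma_cone}
\textup{(a)} The set $\mathcal K^1(\sigma)$ is nonempty.

\textup{(b)} If $\Gamma$ is saturated, then each $\varrho \in \mathcal K^1$ takes the value $1$ on~$\Gamma$.
\end{lemma}

\begin{proof}
(a) Otherwise $-\sigma$ lies in $\QQ^+\Gamma$ and so is dominant. As $\sigma \in \ZZ^+\Pi$, this gives $(\sigma, \sigma) \le 0$ for an invariant inner product, which is absurd.

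(b) Take an element of $\ZZ\Gamma$ on which $\varrho$ equals~$1$, add a large multiple of the sum of a finite set of generators of~$\Gamma_\varrho$, and apply~(\ref{eqn_saturated}).
\end{proof}

\subsection{The Serre relations}
\label{subsec_Serre}

For $\lambda \in \Gamma$, put $V(\lambda) = A_\lambda^*$ and let $v_\lambda \in V(\lambda)$ be the highest weight vector with $v_\lambda(u_\lambda) = 1$. The subspace of weight $\nu$ is denoted by $V(\lambda)_\nu$.

Let $F$ be the free associative algebra on letters $E_\alpha$, $\alpha \in \Pi$, graded by $\deg E_\alpha = \alpha$, and let $F_+$ be the ideal generated by the letters. We let $E_\alpha$ act on $\mathfrak g$-modules as~$e_\alpha$. The \textit{Serre elements}
\[
S_{\alpha\beta} = (\operatorname{ad} E_\alpha)^{1 - \langle \alpha^\vee, \beta \rangle} E_\beta \quad (\alpha \ne \beta), \qquad \deg S_{\alpha\beta} = \alpha + s_\alpha\beta,
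\]
act by zero. Recall that the Lie algebra $\mathfrak u^-$ generated by the $f_\alpha$ is defined by the relations $(\operatorname{ad} f_\alpha)^{1 - \langle \alpha^\vee, \beta \rangle} f_\beta = 0$, and that the annihilator of $u_\lambda$ in $U(\mathfrak u^-)$ is the left ideal generated by the powers $f_\alpha^{\langle \alpha^\vee, \lambda \rangle + 1}$; see \cite[Theorem~9.11 and Corollary~10.4]{Kac}. Passing to the dual, we obtain the following statement for every $\tau \in \ZZ\Pi$.
\begin{enumerate}[label=\textup{(P)},ref=\textup{P}]
\item \label{P}
Sending $w$ to the function $p \mapsto (pw)(u_\lambda)$ identifies $V(\lambda)_{\lambda - \tau}$ with the space of linear forms on $F_\tau$ that vanish on all elements $p S_{\alpha\beta} q$ and $E_\alpha^{\langle \alpha^\vee, \lambda \rangle + 1} q$ of degree~$\tau$, where $p, q$ are monomials.
\end{enumerate}

Any family of vectors $(y_\alpha)_{\alpha \in \Pi}$ in a $\mathfrak g$-module defines a linear map $c$ from $F_+$ to this module by $c(pE_\alpha) = p y_\alpha$. It satisfies $c(pq) = p\,c(q)$ for $q \in F_+$. We call the family \textit{compatible} if $c$ vanishes on all Serre elements.

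\begin{lemma} \label{lemma_integration}
Let $\lambda \in \Gamma$ and suppose that $\sigma \ne (\langle \alpha^\vee, \lambda \rangle + 1)\alpha$ for all $\alpha \in \Pi$. For every compatible family $y_\alpha \in V(\lambda)_{\lambda - \sigma + \alpha}$ there is $w \in V(\lambda)_{\lambda - \sigma}$ with $e_\alpha w = y_\alpha$ for all $\alpha \in \Pi$.
\end{lemma}

\begin{proof}
The vector $c(pS_{\alpha\beta}q)$ equals $pS_{\alpha\beta}\,c(q)$ if $q \ne 1$ and $p\,c(S_{\alpha\beta})$ if $q = 1$, so it is zero. Let $n = \langle \alpha^\vee, \lambda \rangle + 1$ and suppose that $E_\alpha^n q$ has degree~$\sigma$. Then $q \ne 1$ by the hypothesis, and $c(q) \in V(\lambda)_{\lambda - n\alpha} = 0$, whence $c(E_\alpha^n q) = 0$. By~(\ref{P}) there is $w \in V(\lambda)_{\lambda - \sigma}$ with $pw = c(p)$ for all $p \in F_\sigma$. The vector $e_\alpha w - y_\alpha$ is then killed by $F_{\sigma - \alpha}$, so it vanishes, again by~(\ref{P}).
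\end{proof}

\section{The tangent space of $\mathrm M_\Gamma$ at $X_0$}
\label{sect_tangent}

\subsection{Statement of the main result}
\label{subsec_statement}

For a nonzero $\sigma \in \ZZ^+\Pi$ put
\begin{align}
D(\sigma) &= \{ \delta \in \Pi \mid \sigma - \delta \in \Delta^+ \}, \notag \\
\Pi_\sigma &= \{ \delta \in \Supp\sigma \cap \sigma^\perp \mid \delta \notin D(\sigma) \text{ or } \delta \in \Supp(\sigma - \delta) \}. \label{eqn_Pi}
\end{align}
Let $\overline\Sigma(G)$ be the set of those $\sigma$ that take one of the forms in Table~\ref{table} for some standard numbering of $\Supp\sigma$. The table also shows $\Pi_\sigma$ and $D(\sigma)$. In its last column, the root listed first pairs positively with~$\sigma$.

\begin{table}[ht]
\caption{The set $\overline\Sigma(G)$} \label{table}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
No. & Type of $\Delta_\sigma$ & $\sigma$ & $\Pi_\sigma$ & $D(\sigma)$ \\
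\hline
1 & $\mathsf A_1$ & $\alpha_1$ & $\varnothing$ & $\varnothing$ \\
2 & $\mathsf A_1$ & $2\alpha_1$ & $\varnothing$ & $\alpha_1$ \\
3 & $\mathsf A_1 \times \mathsf A_1$ & $\alpha + \beta$ & $\varnothing$ & $\alpha, \beta$ \\
4 & $\mathsf A_r$, $r \ge 2$ & $\alpha_1 + \ldots + \alpha_r$ & $\alpha_i$, $1 < i < r$ & $\alpha_1, \alpha_r$ \\
5 & $\mathsf A_3$ & $\alpha_1 + 2\alpha_2 + \alpha_3$ & $\alpha_1, \alpha_3$ & $\alpha_2$ \\
6 & $\mathsf B_r$, $r \ge 2$ & $\alpha_1 + \ldots + \alpha_r$ & $\alpha_i$, $1 < i < r$ & $\alpha_1, \alpha_r$ \\
7 & $\mathsf B_r$, $r \ge 2$ & $2(\alpha_1 + \ldots + \alpha_r)$ & $\alpha_2, \ldots, \alpha_r$ & $\alpha_1$ \\
8 & $\mathsf B_3$ & $\alpha_1 + 2\alpha_2 + 3\alpha_3$ & $\alpha_1, \alpha_2$ & $\alpha_3$ \\
9 & $\mathsf C_r$, $r \ge 3$ & $\alpha_1 + 2(\alpha_2 + \ldots + \alpha_{r-1}) + \alpha_r$ & $\alpha_3, \ldots, \alpha_r$ & $\alpha_2, \alpha_1$ \\
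10 & $\mathsf D_r$, $r \ge 4$ & $2(\alpha_1 + \ldots + \alpha_{r-2}) + \alpha_{r-1} + \alpha_r$ & $\alpha_2, \ldots, \alpha_r$ & $\alpha_1$ \\
11 & $\mathsf F_4$ & $\alpha_1 + 2\alpha_2 + 3\alpha_3 + 2\alpha_4$ & $\alpha_1, \alpha_2, \alpha_3$ & $\alpha_4, \alpha_3$ \\
12 & $\mathsf G_2$ & $\alpha_1 + \alpha_2$ & $\varnothing$ & $\alpha_2, \alpha_1$ \\
13 & $\mathsf G_2$ & $4\alpha_1 + 2\alpha_2$ & $\alpha_2$ & $\alpha_1$ \\
\hline
\end{tabular}
\end{table}

\begin{theorem}[{Avdeev and Cupit-Foutou, \cite[Theorem~3.1]{ACF}}]
\label{thm_main}
Let $\Gamma$ be finitely generated and saturated. Then every $T_\ad$-weight of $T_{X_0}\mathrm M_\Gamma$ has multiplicity one. For $\sigma \in \ZZ\Pi$, the weight $-\sigma$ occurs exactly when all of the following hold:
\begin{enumerate}[label=\textup{($\Phi$\arabic*)},ref=\textup{$\Phi$\arabic*}]
\item \label{Phi1}
$\sigma \in \ZZ\Gamma$;

\item \label{Phi2}
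$\sigma \in \overline\Sigma(G)$;

\item \label{Phi3}
$\Pi_\sigma \subset \Gamma^\perp$;

\item \label{Phi4}
for $\sigma$ in row~\textup{6}, one has $\alpha_r \notin \Gamma^\perp$;

\item \label{Phi5}
for $\sigma = \alpha + \beta$ in row~\textup{3}, one has $\iota(\alpha^\vee) = \iota(\beta^\vee)$;

\item \label{Phi6}
for $\sigma = 2\alpha$ in row~\textup{2}, the coroot $\alpha^\vee$ takes only even values on~$\Gamma$;

\item \label{Phi7}
for $\sigma \notin \Pi$, each $\varrho \in \mathcal K^1(\sigma)$ is a positive multiple of $\iota(\delta^\vee)$ for some $\delta \in \Pi \setminus \Gamma^\perp$;

\item \label{Phi8}
for $\sigma = \alpha \in \Pi$, there are $\varrho_1 \ne \varrho_2$ in $\mathcal K \cap \mathcal L$ and positive rational numbers $b_1, b_2$ such that
\[
\langle \varrho_1, \alpha \rangle = \langle \varrho_2, \alpha \rangle = 1, \quad
\iota(\alpha^\vee) = b_1\varrho_1 + b_2\varrho_2, \quad
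\mathcal K^1(\alpha) \subset \{ \varrho_1, \varrho_2 \}.
\]
\end{enumerate}
\end{theorem}

In \S\S\,\ref{subsec_evaluation}--\ref{subsec_simple}, where $\Gamma$ need not be saturated, we translate the problem into linear algebra. Multiplicity one and the necessity of the conditions are proved in \S\,\ref{subsec_step1}, and their sufficiency in \S\,\ref{subsec_step2}.

\subsection{Evaluation at a point of the open orbit}
\label{subsec_evaluation}

A linear form on $A$ is a family $w = (w_\lambda)$ in $\mathcal V = \prod_{\lambda \in \Gamma} V(\lambda)$. Likewise, a bilinear form $\varphi$ on $A$ is a family of tensors $\varphi_{\lambda\mu} \in V(\lambda) \otimes V(\mu)$. Put $\mathcal V_\tau = \prod_{\lambda \in \Gamma} V(\lambda)_{\lambda - \tau}$.

The transpose of the Cartan product is the embedding $V(\lambda + \mu) \subset V(\lambda) \otimes V(\mu)$ with $v_{\lambda + \mu} = v_\lambda \otimes v_\mu$. Therefore
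\[
x = (v_\lambda)_{\lambda \in \Gamma} \in \mathcal V
\]
is an algebra homomorphism $A \to \Bbbk$, that is, a point of~$X_0$. Since $x$ is nonzero on each $A_\lambda$ with $\lambda \in \Gamma$,
\begin{equation} \label{eqn_dense}
\Ker x \text{ contains no nonzero $G$-submodule of } A.
\end{equation}
Thus the orbit $Gx$ is dense, hence open. So $x$ is a smooth point of~$X_0$, with tangent space $\mathfrak g x \subset \mathcal V$. As $\mathfrak u x = 0$, this space is $\mathfrak u$-stable. Its pieces $Y_\tau = \mathfrak g x \cap \mathcal V_\tau$ are
\begin{equation} \label{eqn_Y}
Y_0 = \mathfrak t x, \qquad Y_\gamma = \Bbbk f_\gamma x \ \text{ for } \gamma \in \Delta^+, \qquad Y_\tau = 0 \ \text{ otherwise}.
\end{equation}
For $\gamma \in \Delta^+$ and $\lambda \in \Gamma$ we have
\begin{equation} \label{eqn_support}
f_\gamma v_\lambda = 0 \iff h_\gamma v_\lambda = 0 \iff \Supp\gamma \subset \lambda^\perp.
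\end{equation}

Call a symmetric bilinear form $\varphi$ on $A$ a \textit{cocycle} if
\[
\varphi(ab,c) + \varphi(a,b)x(c) = \varphi(a,bc) + x(a)\varphi(b,c).
\]
Each $w \in \mathcal V$ gives a cocycle $dw(a,b) = w(a)x(b) + x(a)w(b) - w(ab)$. In components,
\begin{equation} \label{eqn_d}
(dw)_{\lambda\mu} = w_\lambda \otimes v_\mu + v_\lambda \otimes w_\mu - w_{\lambda + \mu}.
\end{equation}
This formula shows that $d$ commutes with $\mathfrak u$ and respects the decompositions into weight components.

\begin{lemma} \label{lemma_smooth}
The kernel of $d$ is $\mathfrak g x$, and every cocycle lies in the image of~$d$.
\end{lemma}

\begin{proof}
The kernel consists of the derivations at~$x$, which form the tangent space $\mathfrak g x$.

The second claim is the familiar vanishing of Harrison cohomology at a smooth point. Given a cocycle~$\varphi$, define a product on $\widetilde A = A \oplus \Bbbk\epsilon$ by
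\[
a * b = ab + \varphi(a,b)\epsilon, \qquad a * \epsilon = \epsilon * a = x(a)\epsilon, \qquad \epsilon * \epsilon = 0.
\]
This is a finitely generated commutative associative algebra with unit $1 - \varphi(1,1)\epsilon$. Let $\mathfrak m = \Ker x$ and $\mathfrak n = \mathfrak m \oplus \Bbbk\epsilon$. The local ring $\widetilde A_{\mathfrak n}$ has the same dimension as the regular ring~$A_{\mathfrak m}$, but it is not regular, since $\epsilon$ is a nonzero nilpotent in it. Hence $\dim \mathfrak n/\mathfrak n^2 > \dim \mathfrak m/\mathfrak m^2$, which means that $\epsilon \notin \mathfrak n^2$. So some derivation $\widetilde A \to \Bbbk$ at $\mathfrak n$ takes the value $1$ on~$\epsilon$. Its restriction $w$ to $A$ satisfies $w(ab) + \varphi(a,b) = w(a)x(b) + x(a)w(b)$, that is, $\varphi = dw$.
\end{proof}

Let $W_\sigma$ be the space of all $w \in \mathcal V_\sigma$ such that
\begin{enumerate}[label=\textup{(W\arabic*)},ref=\textup{W\arabic*}]
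\item \label{W1}
$e_\alpha w \in Y_{\sigma - \alpha}$ for all $\alpha \in \Pi$;

\item \label{W2}
$(dw)_{\lambda\mu} = 0$ for all $\lambda, \mu \in \Gamma$ with $\lambda + \mu - \sigma \notin \Gamma$.
\end{enumerate}
By Lemma~\ref{lemma_smooth}, condition~(\ref{W1}) is equivalent to $\mathfrak u \, dw = 0$. In particular, it implies $e_\gamma w \in Y_{\sigma - \gamma}$ for all $\gamma \in \Delta^+$.

\begin{proposition} \label{prop_reduction}
There is an isomorphism $\mathcal T_\sigma \simeq W_\sigma / Y_\sigma$.
\end{proposition}

\begin{proof}
To a $G$-equivariant map $m \colon A \otimes A \to A$ satisfying~(\ref{eqn_degree}) assign the form $\varphi = x \circ m$. When $\nu = \lambda + \mu - \sigma$ lies in~$\Gamma$, the tensor $\varphi_{\lambda\mu}$ is the image of $v_\nu$ under the transposed map $V(\nu) \to V(\lambda) \otimes V(\mu)$. Hence $m \mapsto \varphi$ is a bijection onto the space of forms with the following properties: each $\varphi_{\lambda\mu}$ has weight $\lambda + \mu - \sigma$, is killed by~$\mathfrak u$, and vanishes if $\lambda + \mu - \sigma \notin \Gamma$.

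Each identity in~(\ref{eqn_m}) asserts the vanishing of a $G$-equivariant map with values in~$A$. By~(\ref{eqn_dense}) it may be tested after composing with~$x$. So $m \in \mathcal T_\sigma$ if and only if $\varphi$ is a cocycle. By Lemma~\ref{lemma_smooth}, the cocycles with the first of the three properties are the forms $dw$ with $w \in \mathcal V_\sigma$, and $w$ is unique modulo~$Y_\sigma$. The other two properties are (\ref{W1}) and~(\ref{W2}).
\end{proof}

\begin{corollary} \label{crl_facet}
Let $\varrho \in \mathcal K^1(\sigma)$. Every class in $W_\sigma / Y_\sigma$ has a representative $w$ with $w_\lambda = 0$ for all $\lambda \in \Gamma_\varrho$.
\end{corollary}

\begin{proof}
Let $w \in W_\sigma$. For $\lambda, \mu \in \Gamma_\varrho$ we have $\langle \varrho, \lambda + \mu - \sigma \rangle < 0$, so $(dw)_{\lambda\mu} = 0$ by~(\ref{W2}). Lemma~\ref{lemma_smooth}, applied to the monoid~$\Gamma_\varrho$, gives $z \in \mathfrak g$ with $w_\lambda = zv_\lambda$ for all $\lambda \in \Gamma_\varrho$. We may take $z$ of weight~$-\sigma$, and then $w - zx$ is the desired representative.
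\end{proof}

\subsection{The space $W_\alpha$ for a simple root $\alpha$}
\label{subsec_simple}

\begin{lemma} \label{lemma_simple}
Let $\alpha \in \Pi \cap \ZZ\Gamma$. The formula $e_\alpha w_\lambda = \langle \xi, \lambda \rangle v_\lambda$ identifies $W_\alpha$ with the space of $\xi \in \mathcal L \otimes \Bbbk$ such that, for all $\lambda, \mu \in \Gamma$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item
$\langle \xi, \lambda \rangle = 0$ if $\langle \alpha^\vee, \lambda \rangle = 0$;

\item
$\langle \xi, \lambda \rangle \langle \alpha^\vee, \mu \rangle = \langle \xi, \mu \rangle \langle \alpha^\vee, \lambda \rangle$ if $\lambda + \mu - \alpha \notin \Gamma$.
\end{enumerate}
The subspace $Y_\alpha$ becomes the line $\Bbbk\,\iota(\alpha^\vee)$.
\end{lemma}

\begin{proof}
An element of $\mathcal V_\alpha$ has the form $w_\lambda = k_\lambda f_\alpha v_\lambda$ with $k_\lambda \in \Bbbk$. It is killed by $e_\beta$ for $\beta \in \Pi \setminus \{\alpha\}$, and $e_\alpha w_\lambda = k_\lambda \langle \alpha^\vee, \lambda \rangle v_\lambda$. So (\ref{W1}) says that $k_\lambda \langle \alpha^\vee, \lambda \rangle = \langle \xi, \lambda \rangle$ for some $\xi \in \mathcal L \otimes \Bbbk$, and its solutions correspond bijectively to the $\xi$ satisfying~(i). The solution $f_\alpha x$ corresponds to $\iota(\alpha^\vee)$, which is nonzero as $\alpha \in \ZZ\Gamma$. By~(\ref{eqn_d}),
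\[
(dw)_{\lambda\mu} = (k_\lambda - k_{\lambda + \mu}) f_\alpha v_\lambda \otimes v_\mu + (k_\mu - k_{\lambda + \mu}) v_\lambda \otimes f_\alpha v_\mu.
\]
If $\alpha^\vee$ vanishes on $\lambda$ or on~$\mu$, this tensor is zero and the equality in~(ii) holds. Otherwise $k_{\lambda + \mu}$ is a weighted mean of $k_\lambda$ and~$k_\mu$, so the tensor is zero exactly when $k_\lambda = k_\mu$. Thus (\ref{W2}) is equivalent to~(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}: Step 1}
\label{subsec_step1}

Suppose that $\mathcal T_\sigma \ne 0$. We know that (\ref{Phi1}) holds. We now prove that $\dim \mathcal T_\sigma = 1$ and verify those of (\ref{Phi2})--(\ref{Phi8}) that apply to~$\sigma$.

\subsubsection{Case $\sigma = \alpha \in \Pi$}

Conditions (\ref{Phi2}) and (\ref{Phi3}) are trivial. We use the identification of Lemma~\ref{lemma_simple}. For each $\varrho$ in the nonempty set $\mathcal K^1(\alpha)$, Corollary~\ref{crl_facet} gives $W_\alpha \subset \Bbbk\,\iota(\alpha^\vee) + \Bbbk\varrho$. As $W_\alpha \ne Y_\alpha$, it follows that
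\begin{equation} \label{eqn_plane}
\iota(\alpha^\vee) \text{ and } \varrho \text{ form a basis of } W_\alpha.
\end{equation}
In particular, $\dim \mathcal T_\alpha = 1$.

We turn to~(\ref{Phi8}). By~(\ref{eqn_plane}) there is $\lambda \in \Gamma_\varrho$ with $\langle \alpha^\vee, \lambda \rangle \ne 0$, and by Lemma~\ref{lemma_cone}(b) there is $\mu \in \Gamma$ with $\langle \varrho, \mu \rangle = 1$. For this pair the equality in~(ii) fails for $\xi = \varrho \in W_\alpha$. Hence $\lambda + \mu - \alpha \in \Gamma$, which forces $\langle \varrho, \alpha \rangle = 1$.

By~(\ref{eqn_plane}), every element of $\mathcal K^1(\alpha)$ spans an extremal ray of the two-dimensional strictly convex cone $\mathcal K \cap W_\alpha$. So there are at most two of them. If there are two, call them $\varrho_1, \varrho_2$. Then $\iota(\alpha^\vee)$ lies in the cone they span and is proportional to neither, which gives~(\ref{Phi8}).

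If $\mathcal K^1(\alpha) = \{\varrho_1\}$, put $\varrho_2 = \iota(\alpha^\vee) - \varrho_1 \in \mathcal L$. Then $\langle \varrho_2, \alpha \rangle = 1$, and $\varrho_2 \ne \varrho_1$ by~(\ref{eqn_plane}). For any $\lambda \in \Gamma$, the weight $\lambda - \langle \varrho_1, \lambda \rangle \alpha$ lies in $\Gamma$ by~(\ref{eqn_saturated}). It is therefore dominant, so $\langle \alpha^\vee, \lambda \rangle \ge 2\langle \varrho_1, \lambda \rangle$. Hence $\varrho_2 \in \mathcal K$, and (\ref{Phi8}) holds again.

\subsubsection{Properties common to all $\sigma \notin \Pi$}
\label{sss_nonsimple}

No nonzero element of $\mathcal V_\sigma$ is killed by~$\mathfrak u$. By (\ref{W1}) and~(\ref{eqn_Y}) we thus have an injective map
\begin{equation} \label{eqn_injection}
W_\sigma \hookrightarrow \bigoplus_{\beta \in D(\sigma)} Y_{\sigma - \beta}, \qquad w \mapsto (e_\beta w),
\end{equation}
where each summand has dimension at most one.

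Fix any $\varrho \in \mathcal K^1(\sigma)$. If $\delta \in \Gamma_\varrho^\perp$, then $\iota(\delta^\vee)$ is a non-negative multiple of~$\varrho$. Consequently,
\begin{equation} \label{eqn_positive}
\langle \delta^\vee, \sigma \rangle \ge 0 \text{ for } \delta \in \Gamma_\varrho^\perp, \text{ with equality only if } \delta \in \Gamma^\perp.
\end{equation}
By Corollary~\ref{crl_facet}, choose a nonzero $w \in W_\sigma$ vanishing on~$\Gamma_\varrho$. By~(\ref{eqn_injection}), after rescaling $w$ we have
\begin{equation} \label{eqn_pair}
\sigma = \alpha + \gamma, \qquad e_\alpha w = f_\gamma x \ne 0
\end{equation}
for some $\alpha \in \Pi$ and $\gamma \in \Delta^+$. We keep $\varrho, w, \alpha, \gamma$ until the end of Step~1. The family $f_\gamma x$ is nonzero and vanishes on~$\Gamma_\varrho$, so (\ref{eqn_support}) gives
\begin{equation} \label{eqn_gamma}
\Supp\gamma \subset \Gamma_\varrho^\perp, \qquad \Supp\gamma \not\subset \Gamma^\perp.
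\end{equation}
For $\delta \in \Supp\gamma \setminus \Gamma^\perp$, the element $\iota(\delta^\vee)$ is a positive multiple of~$\varrho$. As $\varrho$ was arbitrary, this proves~(\ref{Phi7}). Next, $\alpha \in D(\sigma)$, so (\ref{eqn_Pi}) shows that $\Pi_\sigma \subset \Supp\gamma \cap \sigma^\perp$. Now (\ref{Phi3}) follows from (\ref{eqn_positive}) and~(\ref{eqn_gamma}).

\subsubsection{Case $\sigma \in \Delta^+ \setminus \Pi$}
\label{sss_root}

The coroot $\sigma^\vee$ is nonzero on $\sigma \in \ZZ\Gamma$, so $\dim Y_\sigma = 1$. From~(\ref{eqn_injection}) we get
\begin{equation} \label{eqn_count}
1 \le \dim \mathcal T_\sigma \le \sum_{\beta \in D(\sigma)} \dim Y_{\sigma - \beta} - 1 \le |D(\sigma)| - 1.
\end{equation}
If $\langle \alpha^\vee, \sigma \rangle < 0$, then $\langle \alpha^\vee, \gamma \rangle \le -3$. This happens only in type~$\mathsf G_2$ with $\alpha = \alpha_1$ and $\gamma = \alpha_2$, which is row~12. Otherwise $\sigma$ is a dominant root of $\Delta_\sigma$ by (\ref{eqn_positive}) and~(\ref{eqn_gamma}). If it is the highest root, then $D(\sigma)$ consists of the $\beta \in \Supp\sigma$ with $\langle \beta^\vee, \sigma \rangle > 0$. As $|D(\sigma)| \ge 2$, the type is $\mathsf A_r$ by~(\ref{R3}), which is row~4. The remaining dominant roots are those of rows 6, 9, 11 and the root $2\alpha_1 + \alpha_2$ of~$\mathsf G_2$; the last has $D(\sigma) = \{\alpha_1\}$ and is excluded. This proves~(\ref{Phi2}).

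In the five rows just found $|D(\sigma)| = 2$, so equality holds throughout~(\ref{eqn_count}). Thus $\dim \mathcal T_\sigma = 1$. In row~6 we also get $Y_{\sigma - \alpha_1} \ne 0$, that is, $\{\alpha_2, \ldots, \alpha_r\} \not\subset \Gamma^\perp$. Together with~(\ref{Phi3}) this yields~(\ref{Phi4}).

\subsubsection{Case $\sigma \notin \Delta^+$}

Here $e_\alpha$ and $e_\gamma$ commute. By (\ref{eqn_pair}) and~(\ref{eqn_support}),
\begin{equation} \label{eqn_commute}
e_\alpha e_\gamma w = e_\gamma f_\gamma x = h_\gamma x \ne 0.
\end{equation}
So $e_\gamma w$ is a nonzero element of $Y_\alpha = \Bbbk f_\alpha x$ vanishing on~$\Gamma_\varrho$, and therefore $\alpha \in \Gamma_\varrho^\perp$. In view of (\ref{eqn_positive}) and~(\ref{eqn_gamma}),
\begin{equation} \label{eqn_dominant}
\langle \beta^\vee, \sigma \rangle \ge 0 \quad \text{for all } \beta \in \Supp\sigma.
\end{equation}

\textit{Subcase}~1: $\gamma = \alpha$. This is row~2, and $\dim \mathcal T_\sigma = 1$ by~(\ref{eqn_injection}). We have $\iota(\alpha^\vee) = n\varrho$ for a positive integer $n$ dividing $\langle \alpha^\vee, \sigma \rangle = 4$. By Lemma~\ref{lemma_cone}(b), take $\mu \in \Gamma$ with $\langle \varrho, \mu \rangle = 1$. Then $e_\alpha w_\mu = f_\alpha v_\mu \ne 0$, so $\mu - 2\alpha$ is a weight of $V(\mu)$ and $n = \langle \alpha^\vee, \mu \rangle \ge 2$. Hence $n$ is even, which gives~(\ref{Phi6}).

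\textit{Subcase}~2: $\gamma \in \Pi \setminus \{\alpha\}$. This is row~3. For any $w' \in W_\sigma$, write $e_\alpha w' = a f_\gamma x$ and $e_\gamma w' = b f_\alpha x$. Commutation gives $a\,\iota(\gamma^\vee) = b\,\iota(\alpha^\vee)$, and evaluating at $\sigma$ we find $a = b$. So $\dim \mathcal T_\sigma = 1$ by~(\ref{eqn_injection}), and taking $w' = w$ we obtain~(\ref{Phi5}).

\textit{Subcase}~3: $\gamma \notin \Pi$. Below, neighbors and end nodes refer to the Dynkin diagram of~$\Delta_\sigma$.

\begin{lemma} \label{lemma_nonroot}
In this subcase the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item
$D(\sigma) = \{\alpha\}$;

\item
a root $\beta \in \Supp\sigma \setminus \{\alpha\}$ satisfies $\langle \beta^\vee, \gamma \rangle > 0$ if and only if it is a neighbor of~$\alpha$;

\item
$\Delta_\sigma$ is irreducible and $\gamma$ is one of its dominant roots.
\end{enumerate}
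\end{lemma}

\begin{proof}
(a) Suppose that $\sigma = \beta + \gamma'$ with $\beta \in \Pi \setminus \{\alpha\}$ and $\gamma' \in \Delta^+$. Neither $\sigma$ nor $\gamma - \gamma' = \beta - \alpha$ lies in $\Delta \cup \{0\}$, so (\ref{R1}) gives
\[
\langle \beta^\vee, \gamma \rangle = \langle \beta^\vee, \beta + \gamma' - \alpha \rangle \ge 2, \qquad
\langle \gamma^\vee, \beta \rangle = \langle \gamma^\vee, \gamma + \alpha - \gamma' \rangle \ge 2.
\]
Then $\gamma = \beta$ by~(\ref{R2}), whereas $\gamma$ is not simple.

(b) By~(\ref{eqn_dominant}) we have $\langle \beta^\vee, \gamma \rangle \ge -\langle \beta^\vee, \alpha \rangle \ge 0$, which proves the ``if'' part. Conversely, if $\langle \beta^\vee, \gamma \rangle > 0$ then $\gamma - \beta \in \Delta^+$ and $e_\gamma$ is a multiple of $[e_\beta, e_{\gamma - \beta}]$. We have $e_\beta w = 0$ by~(a) and $e_\gamma w \ne 0$ by~(\ref{eqn_commute}). So $e_{\gamma - \beta} w$ is a nonzero element of $Y_{\alpha + \beta}$, and $\alpha + \beta$ is a root.

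(c) Some $\beta \in \Supp\gamma$ has $\langle \beta^\vee, \gamma \rangle > 0$, and by~(b) it is $\alpha$ or a neighbor of~$\alpha$. Hence $\Supp\sigma$ is connected. The inequality in~(b), together with $\langle \alpha^\vee, \gamma \rangle \ge 0$ from~(\ref{R1}), shows that $\gamma$ is dominant.
\end{proof}

Part~(a) and (\ref{eqn_injection}) give $\dim \mathcal T_\sigma = 1$. To prove~(\ref{Phi2}), we compare (b) and~(c) with~(\ref{R3}).

In type $\mathsf A_r$ the set of neighbors of $\alpha$ must be $\{\alpha_1, \alpha_r\} \setminus \{\alpha\}$. So either $r = 3$ and $\alpha = \alpha_2$, which is row~5, or $r = 2$. In the latter case write $\gamma = \alpha + \beta$. Since $e_\beta w = 0$,
\[
0 = S_{\alpha\beta} w = (e_\beta e_\alpha - 2e_\alpha e_\beta) f_\gamma x.
\]
Now $f_\gamma$ is a nonzero multiple of $z = [f_\beta, f_\alpha]$, and $[e_\alpha, z] = -f_\beta$, $[e_\beta, z] = f_\alpha$. We obtain $(h_\beta + 2h_\alpha)x = 0$. This is impossible, because $\beta^\vee + 2\alpha^\vee$ takes the value $6$ on $\sigma \in \ZZ\Gamma$.

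In all other types $\gamma$ is a multiple of a single~$\varpi_j$, so $\alpha$ is an end node whose neighbor is~$\alpha_j$. If $\gamma$ is the highest root, the possible pairs $(\Delta_\sigma, \alpha)$ are, up to diagram automorphisms,
\[
(\mathsf B_r, \alpha_1), \quad (\mathsf B_3, \alpha_3), \quad (\mathsf D_r, \alpha_1), \quad (\mathsf G_2, \alpha_1).
\]
They give rows 7, 8, 10, and~13. If $\gamma$ is the short dominant root, the possible pairs are
\[
(\mathsf B_2, \alpha_2), \quad (\mathsf C_r, \alpha_1), \quad (\mathsf C_3, \alpha_3), \quad (\mathsf G_2, \alpha_2).
\]
None of these occurs: for the first two $\alpha + \gamma$ is a root, and for the last two (\ref{eqn_dominant}) fails at $\beta = \alpha_j$. This finishes Step~1.

\subsection{Proof of Theorem~\ref{thm_main}: Step 2}
\label{subsec_step2}

Now let $\sigma$ satisfy (\ref{Phi1})--(\ref{Phi8}). By Proposition~\ref{prop_reduction} we have to show that $W_\sigma \ne Y_\sigma$. We shall use the following consequence of~(\ref{eqn_saturated}): for $\lambda, \mu \in \Gamma$,
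\begin{equation} \label{eqn_outside}
\lambda + \mu - \sigma \notin \Gamma \ \Longrightarrow \ \langle \varrho, \lambda + \mu - \sigma \rangle < 0 \text{ for some } \varrho \in \mathcal K^1(\sigma).
\end{equation}

\subsubsection{Case $\sigma = \alpha \in \Pi$}

The elements $\varrho_1, \varrho_2$ of~(\ref{Phi8}) are distinct and both equal $1$ on~$\alpha$, so they are linearly independent. Hence $\varrho_1 \notin \Bbbk\,\iota(\alpha^\vee)$, and it suffices to check the conditions of Lemma~\ref{lemma_simple} for $\xi = \varrho_1$. Condition~(i) holds since $\iota(\alpha^\vee) = b_1\varrho_1 + b_2\varrho_2$ with both terms non-negative on~$\Gamma$. The equality in~(ii) amounts to
\[
\langle \varrho_1, \lambda \rangle \langle \varrho_2, \mu \rangle = \langle \varrho_1, \mu \rangle \langle \varrho_2, \lambda \rangle.
\]
If $\lambda + \mu - \alpha \notin \Gamma$, then by (\ref{eqn_outside}) and~(\ref{Phi8}) one of $\varrho_1, \varrho_2$ vanishes on both $\lambda$ and~$\mu$, so both sides are zero.

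\subsubsection{Case $\sigma \notin \Pi$}

In this case (\ref{W1}) implies~(\ref{W2}). Indeed, if $\lambda + \mu - \sigma \notin \Gamma$, then this weight is not dominant by (\ref{eqn_outside}) and~(\ref{Phi7}). The tensor $(dw)_{\lambda\mu}$ has this weight and is killed by~$\mathfrak u$, so it is zero.

Further, the hypothesis of Lemma~\ref{lemma_integration} holds for every $\lambda \in \Gamma$. This is clear unless $\sigma = 2\alpha$, and then it follows from~(\ref{Phi6}). Applying the lemma to each component, we conclude:
\begin{enumerate}[label=\textup{(C)},ref=\textup{C}]
\item \label{C}
for every compatible family $y_\beta \in Y_{\sigma - \beta}$ there is $w \in W_\sigma$ with $e_\beta w = y_\beta$ for all $\beta \in \Pi$.
\end{enumerate}
Let $y_\beta \in Y_{\sigma - \beta}$ be any family and let $c$ be the associated map of \S\,\ref{subsec_Serre}. Since $\mathfrak g x$ is $\mathfrak u$-stable, a Serre element $S$ satisfies $c(S) \in Y_\tau$, where $\tau = \sigma - \deg S$. By (\ref{eqn_Y}), (\ref{eqn_support}), and~(\ref{Phi3}),
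\begin{equation} \label{eqn_test}
c(S) = 0 \ \text{ if } \tau \notin \Delta^+ \cup \{0\}, \text{ or if } \tau \ne 0 \text{ and } \Supp\tau \subset \Pi_\sigma.
\end{equation}
In particular, only Serre elements with both indices in $\Supp\sigma$ need to be considered.

In row~3 take $y_\alpha = f_\beta x$, $y_\beta = f_\alpha x$, and all other $y_\delta = 0$. Then $c([E_\alpha, E_\beta]) = (h_\alpha - h_\beta)x = 0$ by~(\ref{Phi5}), so the family is compatible. It is nonzero because $\Gamma^\perp \subset \sigma^\perp$. As $Y_\sigma = 0$, statement~(\ref{C}) settles this row.

In every other row, let $\alpha$ be the root listed first in the last column of Table~\ref{table}, put $\gamma = \sigma - \alpha$, and take
\[
y_\alpha = f_\gamma x, \qquad y_\beta = 0 \ \text{ for } \beta \ne \alpha.
\]

\begin{lemma} \label{lemma_compatible}
This family is compatible.
\end{lemma}

\begin{proof}
The map $c$ kills all elements of $F_+$ not involving~$E_\alpha$. So it suffices to apply~(\ref{eqn_test}) to $S_{\alpha\beta}$ and $S_{\beta\alpha}$ with $\beta \in \Supp\sigma \setminus \{\alpha\}$. In row~2 there is nothing to check.

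\textit{Rows} 4, 6, 12. The diagram is a path, $\alpha$ is one of its ends, and all coefficients of $\sigma$ equal~$1$. If $\beta$ is the neighbor of~$\alpha$, then for both Serre elements $\tau$ has a negative coefficient. Otherwise $\tau = \sigma - \alpha - \beta \ne 0$. Its support is disconnected unless $\beta$ is the other end, in which case the support is~$\Pi_\sigma$.

\textit{Rows} 5, 7--11, 13. Here $\beta$ is orthogonal to~$\sigma$. Moreover, $\gamma + \beta$ is not a root: in row~9 we have $\gamma = \varepsilon_1 + \varepsilon_3$; in row~11 the only root of height $8$ is~$\sigma$; in the other rows $\gamma$ is the highest root of~$\Delta_\sigma$. Therefore
\[
\sigma - \deg S_{\beta\alpha} = \sigma - \beta - s_\beta\alpha = s_\beta(\gamma + \beta)
\]
is neither a root nor zero. This deals with $S_{\beta\alpha}$, and also with $S_{\alpha\beta} = -S_{\beta\alpha}$ when $\beta$ is orthogonal to~$\alpha$.

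There remains $S_{\alpha\beta}$ for a neighbor $\beta$ of~$\alpha$, where $\tau = \sigma - (1 - \langle \alpha^\vee, \beta \rangle)\alpha - \beta$. Outside row~9, the number $1 - \langle \alpha^\vee, \beta \rangle$ equals the coefficient of $\alpha$ in~$\sigma$: it is $3$ in row~8, $4$ in row~13, and $2$ otherwise. So $\tau$ is supported on $\Supp\sigma \setminus \{\alpha\} = \Pi_\sigma$, and the table shows that $\tau \ne 0$. In row~9, the neighbor $\beta = \alpha_1$ gives $\tau = 2\varepsilon_3$, whose support is~$\Pi_\sigma$. The neighbor $\beta = \alpha_3$ gives $\tau = \varepsilon_1 - \varepsilon_2 + \varepsilon_3 + \varepsilon_4$ for $r \ge 4$ and $\tau = \alpha_1 - \alpha_2$ for $r = 3$, and neither is a root.
\end{proof}

Let $w \in W_\sigma$ be the element provided by~(\ref{C}). It remains to see that $w \notin Y_\sigma$. The set $\Supp\gamma$ contains a root outside~$\Gamma^\perp$: in row~6 this is $\alpha_r$, by~(\ref{Phi4}). In the other rows it even contains a root outside $\sigma^\perp \supset \Gamma^\perp$, namely $\alpha_r$ in row~4, $\alpha_1$ in row~12, and $\alpha$ in the rest. Hence $e_\alpha w = f_\gamma x \ne 0$, and so $w \ne 0$. If $\sigma$ is not a root, then $Y_\sigma = 0$ and we are done.

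If $\sigma$ is a root, let $\beta$ be the second element of $D(\sigma)$. Then $e_\beta f_\sigma x$ is a nonzero multiple of $f_{\sigma - \beta} x$, which is nonzero because $\alpha \in \Supp(\sigma - \beta) \setminus \Gamma^\perp$. On the other hand, $e_\beta w = 0$. Therefore $w \notin \Bbbk f_\sigma x = Y_\sigma$, and Theorem~\ref{thm_main} is proved. \qed

\section{An application}
\label{sect_application}

The argument in~\cite{ACF} uses the normality of $X_0$ to extend sections of the normal sheaf. Proposition~\ref{prop_reduction} needs no such assumption, so part of the theorem holds more generally.

\begin{corollary}
For any finitely generated monoid $\Gamma$ of dominant weights, saturated or not, the $T_\ad$-module $T_{X_0}\mathrm M_\Gamma$ is multiplicity-free. If $-\sigma$ is one of its weights, then $\sigma$ satisfies \textup{(\ref{Phi1})--(\ref{Phi5})} and~\textup{(\ref{Phi7})}. In particular, $\dim T_{X_0}\mathrm M_\Gamma \le |\overline\Sigma(G)|$.
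\end{corollary}

\begin{proof}
Saturatedness enters \S\,\ref{subsec_step1} only through (\ref{eqn_saturated}) and Lemma~\ref{lemma_cone}(b), and these are used there only in the proofs of (\ref{Phi6}) and~(\ref{Phi8}).
\end{proof}

\begin{thebibliography}{BVS16}

\bibitem[AB05]{AB}
V.~Alexeev, M.~Brion, \textit{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. \textbf{14} (2005), no.~1, 83--117; \texttt{arXiv:math/0301288}.

\bibitem[AS98]{AS}
K.~Altmann, A.\,B.~Sletsj{\o}e, \textit{Andr\'e--Quillen cohomology of monoid algebras}, J.~Algebra \textbf{210} (1998), 708--718; \texttt{arXiv:alg-geom/9611014}.

\bibitem[ACF18]{ACF}
R.~Avdeev, S.~Cupit-Foutou, \textit{New and old results on spherical varieties via moduli theory}, Adv. Math. \textbf{328} (2018), 1299--1352; \texttt{arXiv:1508.00268}.

\bibitem[Bo68]{Bo}
N.~Bourbaki, \textit{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, Paris, 1968.

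\bibitem[BCF08]{BCF}
P.~Bravi, S.~Cupit-Foutou, \textit{Equivariant deformations of the affine multicone over a flag variety}, Adv. Math. \textbf{217} (2008), no.~6, 2800--2821; \texttt{arXiv:math/0603690}.

\bibitem[BVS16]{BvS}
P.~Bravi, B.~Van Steirteghem, \textit{The moduli scheme of affine spherical varieties with a free weight monoid}, Int. Math. Res. Not. IMRN \textbf{2016}, no.~15, 4544--4587; \texttt{arXiv:1406.6041}.

\bibitem[CF09]{Cu}
S.~Cupit-Foutou, \textit{Wonderful varieties: a geometrical realization}, preprint, \texttt{arXiv:0907.2852}.

\bibitem[Ja07]{Jan}
S.~Jansou, \textit{D\'eformations des c\^ones de vecteurs primitifs}, Math. Ann. \textbf{338} (2007), no.~3, 627--667; \texttt{arXiv:math/0506133}.

\bibitem[Ka90]{Kac}
V.\,G.~Kac, \textit{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem[Ko61]{Ko}
B.~Kostant, \textit{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

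\bibitem[ViP72]{VP}
E.\,B.~Vinberg, V.\,L.~Popov, \textit{On a class of quasihomogeneous affine varieties}, Math. USSR-Izv. \textbf{6} (1972), no.~4, 743--758.

\end{thebibliography}

\end{document}
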